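# Localized complex optical potentials with all-real spectra and soliton families without full or partial $\mathcal{PT}$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth two-dimensional complex potentials are constructed that decay in every direction, have all-real spectra and support a continuous family of Kerr solitons, although no isometry of the plane maps them to their complex conjugates. The family is exact and contains a soliton for every positive propagation constant. The potentials involve a free function of two variables, together with one radial correction that balances gain and loss for all the solitons at once. The results are proved analytically.

---

A stationary beam in a medium with gain and loss must shed as much power as it receives. In a generic complex potential this happens only at isolated amplitudes. Parity-time ($\mathcal{PT}$) symmetry makes the balance automatic, which allows all-real spectra and continuous soliton families [1,2]. Yang showed that in multi-dimensions the partial symmetry $V^*(x,y)=V(-x,y)$ suffices [3], and Dohnal and Siegl proved the local bifurcation of such families under a general antilinear symmetry [4]. Real spectra can occur without any symmetry [5]. For soliton families, the known alternative to symmetry is the Wadati form $g^2(x)+ig'(x)$, which carries a conservation law [6–8]; see also [9–11]. Families have been constructed perturbatively for its separable extension $g^2(x)+ig'(x)+h(y)$ [12], where gain and loss fill infinite stripes. To our knowledge, every known example that decays in all directions of the plane has an antilinear symmetry.

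In this Letter, we prove that localized potentials need no such symmetry. We give the Kerr coefficient an artificial phase $F$, chosen so that a soliton with propagation constant $k^2$ exists. For a suitable real background, $F$ is bounded and analytic in $\mathrm{Re}\,k>0$, and it responds to a radial change of the potential roughly as a Laplace transform. It can therefore be cancelled for all $k$ at once. We borrow exterior complex scaling [13], the $r^p$ multiplier of Dafermos and Rodnianski [14], and nondegeneracy and continuation arguments for ground states [15,16]. The use of the Laplace transform is suggested by Simon's inverse spectral theory [17]. Defining a complex potential through one of its linear modes is also a known device [18].

We use the model of [3] with focusing nonlinearity,
$$i\Psi_z+\nabla^2\Psi+V\Psi+|\Psi|^2\Psi=0.\tag{1}$$
Solitons $\Psi=\psi e^{i\mu z}$ are decaying solutions of
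$$\nabla^2\psi+V\psi+|\psi|^2\psi=\mu\psi,\qquad\mu\in\mathbb R.\tag{2}$$
In polar coordinates, with $t=\ln r$, our potentials are
$$V=-e^{-\Theta}\nabla^2e^{\Theta},\qquad\Theta=\Theta_0(t)+iS(t,\theta),\tag{3}$$
where $S$ is real and
$$\Theta_0(t)=-\int_{-\infty}^t\nu,\qquad\nu(t)=\nu_\infty\exp\big(-e^{-\varepsilon(t+T)}\big).$$

**Theorem.** *There are an integer $N\ge2$ and constants $\nu_\infty\in(\frac12,\frac35]$, $\varepsilon>0$ and $T$ with the following property. Let $S_0(t,\theta)$ be any smooth real function with compact support in $t>0$, period $2\pi/N$ in $\theta$, and zero angular mean. For every small real $\delta$ there is a smooth real $Z(t)$, vanishing for $t\le0$, such that (i)–(iii) hold for $S=\delta S_0+Z$. The function $Z$ and each of its derivatives are $O(\delta^3)$ uniformly in $t$.*

*(i) $V$ is smooth on $\mathbb R^2$ and is $O(r^{-2})$. If $\delta\neq0$ and $S_0$ is odd under no rotation or reflection about the origin, then $V^*\ne V\circ g$ for every isometry $g$ of the plane.*

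*(ii) The spectrum of $\nabla^2+V$ is $(-\infty,0]$.*

*(iii) For every $\mu>0$, Eq. (2) has a nonzero, exponentially decaying solution $\psi_\mu$, continuous in $\mu$. As $\mu\to0$, its power tends to zero and $\psi_\mu/\psi_\mu(0)\to e^\Theta$ locally uniformly. As $\mu\to\infty$, $|\psi_\mu(0)|$ is of order $\sqrt\mu$.*

An example for (i) is $S_0=s(t)(\cos N\theta+\cos2N\theta)$ with any nonzero bump $s$.

Part (i) is elementary. Smoothness and decay follow from (3), because $\Theta_0$ is flat at $r=0$. The isometries preserving $\mathrm{Re}\,V$ form a compact group, so they have a common fixed point. The group contains the rotation by $2\pi/N$, so this point is the origin. Now $\mathrm{Im}\,V=-e^{-2\Theta_0}\nabla\cdot(e^{2\Theta_0}\nabla S)$. If $V^*=V\circ g$, then $f=S_0+S_0\circ g$ is a compactly supported solution of $\nabla\cdot(e^{2\Theta_0}\nabla f)=0$. Hence $f=0$.

For (ii) and (iii) we need coordinates adapted to $\mu=k^2$ with $\mathrm{Re}\,k>0$. Write $k=\kappa\omega$, where $\kappa>0$ and $\frac12<|\omega|<2$, and replace $t$ by a point on the contour
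$$\tau=\xi-\ln\kappa-\chi(\xi)\ln\omega,\qquad\rho=ke^\tau=e^\xi\omega^{1-\chi},\qquad\xi\in\mathbb R.\tag{4}$$
We call this a *straight chart* if $\chi\equiv0$. In a *bent chart*, $\chi$ is a fixed smooth function with $\chi=1$ for $\xi\le\xi_1$, $\chi=0$ for $\xi\ge\xi_2=\xi_1+3$, and $0\le-\chi'\le\frac12$. Here $\xi_1$ is a large absolute constant. In both cases $\mathrm{Re}\,\tau_\xi>\frac12$. Constants in $\lesssim$ and $O(\cdot)$ are independent of the chart, of $T$, of $\nu_\infty$ and of small $\varepsilon$. In particular, they are uniform as $k$ approaches $0$, $\infty$ or the imaginary axis.

Put $\nu_k=\nu(-\ln|k|)$ and
$$\ell(\tau)=\Theta_0(\tau)-\Theta_0(-\ln k),\qquad M(\tau)=q\int_{-\infty}^\tau\rho^2e^{4\ell}d\tau,\tag{5}$$
with the constant $q$ chosen so that $M=1$ at $\rho=1$. For $\xi\le\xi_2+2$ we have
$$\begin{gathered}|q|+\int_{-\infty}^\xi|dM|\lesssim1,\qquad|e^{2\ell}|\lesssim e^{-6\xi/5},\\ |q\rho^2e^{2\ell}|+|e^{-2\ell}|\int_{-\infty}^\xi\big(|dM|+|\rho^2e^{2\ell}|\,d\xi\big)\lesssim e^\xi.\end{gathered}\tag{6}$$
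Moreover, if $\varepsilon\to0$ and $\nu_k$ tends to a number $\nu\in[0,\frac35]$, then, locally uniformly with derivatives,
$$e^\ell\to\rho^{-\nu},\qquad q\to(2-4\nu)_+,\qquad M\to\rho^{(2-4\nu)_+}.\tag{7}$$
For $\nu\ge\frac12$ the limit of $dM$ is a unit mass at $\rho=0$.

To verify these facts, note that $\nu'=O(\varepsilon)$ for $|\mathrm{Im}\,\tau|\le\pi$, so $\Theta_0(t+iy)=\Theta_0(t)-iy\nu(t)+O(\varepsilon)$. Up to a constant factor, the integrand in (5) thus has modulus $(1+O(\varepsilon))P(t)$, where $P=e^{2t+4\Theta_0}$, and phase $-4y\nu(t)+O(\varepsilon)$. We have $P'/P=2-4\nu$, and $\nu$ needs a length $\gtrsim d/\varepsilon$ to increase by $d$. Therefore all but a fraction $O(\varepsilon/d^2)$ of the mass of $P$ on $t\le-\ln|k|$ lies where $|\nu-\min(\nu_k,\frac12)|<d$. So the integral defining $1/q$ has asymptotically no cancellation.

Since $\nu$ increases, $P_1=\int_{-\infty}^tP$ satisfies $(2-4\nu)_+\le P/P_1\le2$. Hence $[\ln(e^{-2\Theta_0}P_1)]'\ge1$. Together with $0\le\nu\le\frac35$, this gives (6). The limit of $q$ follows from dominated convergence if $\nu<\frac12$ and from Fatou's lemma otherwise. It gives the limit of $M$.

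Let $v=r^2V=-e^{-\Theta}\Delta e^\Theta$, where $\Delta=\partial_\tau^2+\partial_\theta^2$, and let $v_0=\nu'-\nu^2$ be its value for $\Theta=\Theta_0$. We use two kinds of solution of the radial equation
$$\psi_{\tau\tau}+(v_0-\rho^2)\psi+\gamma q\rho^2\psi^3=0.\tag{8}$$
The left solution $\psi_L=e^\ell h$ is defined by
$$h(-\infty)=1,\qquad e^{2\ell}h_\tau=\int_{-\infty}^\tau\big(\rho^2e^{2\ell}h\,d\tau-\gamma h^3dM\big).\tag{9}$$
The right solution $\psi_R=\rho^{-1/2}e^{-\rho}u$ is defined on the whole region $\mathrm{Re}\,\rho>0$, $|\rho|\ge e^{\xi_1}/2$ by
$$u(\rho)=B-\frac12\int_0^\infty(1-e^{-2s})\Big[\frac{v_0+\frac14}{\rho^2}u+\frac{\gamma qe^{-2\rho}}{\rho}u^3\Big](\rho+s)\,ds.\tag{10}$$
For bounded $B,\gamma$ and large $\xi_1$, (10) is a contraction in the supremum norm. Its solution is holomorphic in $\rho,k,B,\gamma$. The functions $u-B$ and $\partial_Bu-1$ and their $\rho$-derivatives are $O(1/|\rho|)$.

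Inserting the limits (7) and $v_0=-\nu^2$ defines the *limit problem*. Both solutions converge to those of the limit problem, for as long as the latter exist. For (10) this is dominated convergence. For (9), the limit solution leaves a defect in $h_\tau$ that is $O(e^\xi)$ by (6) and tends to zero pointwise by (7), so Gronwall's inequality applies. Derivatives in $\gamma$ and $B$ converge by Cauchy's formula. The same argument shows that the limit problem is continuous in $\nu$, including at $\nu=\frac12$.

We now establish the linear estimate on which both (ii) and (iii) rest. Unless stated otherwise, functions have period $2\pi/N$ in $\theta$, and $\langle\cdot\rangle$ is the angular mean. Let $\Theta=\Theta_0+A$, where the complex function $A(\xi,\theta)$ is small in $\mathcal A=C_b^3(\mathbb R;H^7(S^1))$. Take a cutoff $\chi_0$ equal to $1$ for $\xi\le-1$ and to $0$ for $\xi\ge0$, and substitute
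$$\psi=Ee^{\chi_0A}u,\qquad E=\exp\big[\chi_0\ell-(1-\chi_0)(\rho+\tfrac12\ln\rho)\big].$$
With $\partial=(\partial_\tau,\partial_\theta)$, the operator $\Delta+v-\rho^2$ becomes
$$\mathcal P_Au=u_{\tau\tau}-au_\tau+u_{\theta\theta}+2\partial(\chi_0A)\cdot\partial u+U_Au,\qquad a=-2E_\tau/E.\tag{11}$$
Put $Q=q\rho^2E^2$. The coefficients are bounded on $[-1,0]$, and
$$(a,U_A,Q)=\begin{cases}(2\nu,\,-\rho^2,\,q\rho^2e^{2\ell}),&\xi\le-1,\\(2\rho+1,\,v+\frac14,\,q\rho e^{-2\rho}),&\xi\ge0.\end{cases}$$

Let $w=e^{-3\xi/2}$ for $\xi<0$ and $w=e^{-\xi}$ for $\xi\ge0$. Define
$$\|f\|^2=\int\|f\|_{H^5(S^1)}^2w\,d\xi,\qquad\|u\|_{\mathcal H}=\sup_\xi\|u\|_{H^5(S^1)}+\|\partial u\|.$$
The space $\mathcal H$ is an algebra, and its elements tend to a constant at $-\infty$ at the rate $e^{3\xi/4}$. A *source* is an expression
$$R=f+\rho e^{-2\rho}n+(\partial_\tau-a)g,\tag{12}$$
where $n=0$ for $\xi\le\xi_2$, and $g$ is radial with $g=0$ for $\xi\ge0$. Its size is
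$$\mathcal D=\|f\|+\|n\|_{\mathcal H}+\|g\|+\sup_{\xi\le-1}\frac{|\langle f\rangle|}{|\rho|^2+|Q|}.$$

**Lemma 1.** *Let $\mathcal L=\mathcal P_0+Qj$, with $j(\xi)$ and $j_\xi$ bounded, and let $N$ be large. Let $X$ be the radial null solution with $X(-\infty)=1$. Suppose that on $\xi\ge\xi_2$ there is a radial null solution $Y$ with $Y$, $1/Y$ and $Y_\xi$ bounded.*

*(a) If the Wronskian of $X,Y$ at $\xi_2$ is bounded away from zero, then $\mathcal Ly=R$ has a unique solution in $\mathcal H$, and $\|y\|_{\mathcal H}\lesssim\mathcal D$.*

*(b) If $X$ is a multiple of $Y$ and $I=\int E^2QX^4d\tau$ is bounded away from zero, then the problem $\mathcal Ly+\beta QX^3=R$, $y(-\infty)=0$, has a unique solution $(y,\beta)\in\mathcal H\times\mathbb C$, and $\|y\|_{\mathcal H}+|\beta|\lesssim\mathcal D$.*

We treat each Fourier mode $e^{im\theta}$ separately, starting with $|m|\ge N$. Let $\chi_2$ rise from $0$ to $1$ on $[\xi_2,\xi_2+1]$, and let $\chi_1$ fall from $1$ to $0$ on $[\xi_2+1,\xi_2+2]$. Set
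$$b=\tfrac14\chi_2qje^{-2\rho},\qquad z=y_\tau-by+\tfrac14e^{-2\rho}n.$$
Since $Qj=4\rho b+O(1)$ and $b_\tau=-2\rho b+O(1)$, the terms $\rho by$ and $\rho e^{-2\rho}n$ cancel, leaving
$$y_\tau=z+by+O(|n|),\qquad z_\tau=(a-b)z+m^2y+O(|y|+|f|+|n|+|n_\xi|).$$
Write $\eta=|z|^2+m^2|y|^2$. Let $\simeq$ denote equality up to
$$O\big(\eta/|m|+\eta^{1/2}(|f|+|mn|+|n_\xi|)\big).$$
On the support of $\chi_1$, where $a$ is bounded, $\partial_\xi\mathrm{Re}(zy^*)\simeq\eta\,\mathrm{Re}\,\tau_\xi$. For $\xi\ge\xi_2$,
$$\partial_\xi(|z|^2-m^2|y|^2)\simeq(4\,\mathrm{Re}\,\rho+2)|z|^2-2\eta\,\mathrm{Re}\,b,\qquad\partial_\xi\mathrm{Re}(bzy^*)\simeq\eta\,\mathrm{Re}\,b.$$
Consequently, with $C_0=2+2\sup|\chi_2'|$, the function
$$\mathcal E=w\Big[C_0\chi_1\mathrm{Re}(zy^*)+\chi_2\big(|z|^2-m^2|y|^2+2\,\mathrm{Re}(bzy^*)\big)\Big]$$
satisfies, for large $N$,
$$\mathcal E_\xi\ge\tfrac12w\eta-Cw\big(|f|^2+|mn|^2+|n_\xi|^2\big).\tag{13}$$
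On a long finite interval, impose $y=0$ at the left end and $z=0$ at the right end. Then $\mathcal E$ starts at zero and ends at a nonpositive value. So (13) gives uniqueness, hence existence, and a bound on $\int w\eta$ independent of the interval. A weak limit solves the problem on $\mathbb R$. It is unique, because $|\mathcal E|\lesssim w\eta$ tends to zero along sequences at both ends.

For $m=0$ and $\xi\le\xi_2$, put $z=y_\tau-g$ and solve
$$E^2z=\int_{-\infty}^\tau E^2\big[f-(U_0+Qj)y\big]d\tau,\qquad y=\int_{-\infty}^\tau(z+g)\,d\tau.$$
By (6) and Gronwall's inequality, $|y|\lesssim\mathcal D$ and $|z|\lesssim e^\xi\mathcal D$. For $\xi\ge\xi_2$, put $y=Y\zeta$, with $\zeta(\xi_2)=0$ and $E^2Y^2\zeta_\xi=-\int_\xi^\infty E^2YR$. Integrating the $n$ term by parts gives
$$|\zeta_\xi|\lesssim|n|+\int_\xi^\infty e^{\xi-s}\big(|f|+|n|+|n_\xi|\big)ds.$$
Young's inequality then bounds $y$ and $y_\xi$ in $L^2(w\,d\xi)$ on this half-line.

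In case (a) we match the two pieces by adding multiples of $X$ and $Y$. In case (b) we use $\beta$ and a multiple of $Y$. The identity $[E^2(Xy_\tau-X_\tau y)]_\tau=E^2X\mathcal Ly$ shows that the matching determinant then has modulus $\gtrsim|I|$. Uniqueness follows because any $y\in\mathcal H$ has $E^2y_\tau\to0$ along sequences at both ends. At $-\infty$ this uses that $E$ is bounded for fixed parameters.

It remains to bound $\sup|y|$ for each mode, and only $\xi\ge\xi_2$ needs an argument. There
$$y_{\xi\xi}-(2\rho+1)y_\xi-m^2y=\tilde f+\rho e^{-2\rho}\tilde n,$$
with $\tilde f=f-U_0y$ and $\tilde n=n-qjy$. Hence
$$\partial_\xi\Big[\mathrm{Re}\frac{y_\xi y^*}{\rho}-|y|^2\Big]=\mathrm{Re}\Big[\frac{|y_\xi|^2+m^2|y|^2+\tilde fy^*}{\rho}+e^{-2\rho}\tilde ny^*\Big].\tag{14}$$
Let $\mathcal D_m$ be the weighted $L^2$ bound already found for this mode. It implies $|y|+|\tilde n|\lesssim e^{\xi/2}\mathcal D_m$. After the last term is integrated by parts, the right side of (14) has integral $O(\mathcal D_m^2)$ over any interval. In the variable $x=e^\xi$ we obtain $|y|^2\lesssim\mathcal D_m^2+|y||y_x|$ and $\int|y_x|^2dx\lesssim\mathcal D_m^2$. Every unit interval contains a point where $|y_x|\lesssim\mathcal D_m$, so $\sup|y|\lesssim\mathcal D_m$. Summing over $m$ proves the lemma. ∎

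To include $A$, set $W=e^{2\chi_0A}$ and replace any equation $\mathcal X=0$ by $\mathcal X-\langle\mathcal X\rangle+\langle W\mathcal X\rangle=0$. The two are equivalent because $\langle W\rangle\ne0$. We have
$$\langle W\mathcal P_Au\rangle=\mathcal P_0\langle u\rangle+(\partial_\tau-a)\langle(W-1)u_\tau\rangle+\langle(WU_A-U_0)u\rangle.\tag{15}$$
Thus $\mathcal P_Au$ is replaced by $\mathcal P_0u$ plus a source of size $O(\|A\|_{\mathcal A}\|u\|_{\mathcal H})$. A product of $Q$ with elements of $\mathcal H$ and exponentials of $\chi_0A$ is also a source, as one sees by splitting it with $\chi_2$.

We can now prove that the spectrum is real. Since $V$ decays, the essential spectrum is $(-\infty,0]$, and $\nabla^2+V-k^2$ is Fredholm of index zero for $\mathrm{Re}\,k>0$. It suffices to show that its range contains all smooth functions with compact support away from the origin. We use a straight chart and treat the classes of angular momentum modulo $N$ separately.

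In the class $m\equiv0$, take $j=0$. Then $EX$ and $EY$ are the solutions (9) and (10) with $\gamma=0$ and $B=1$. Their limits are nonzero multiples of the Bessel functions $I_{-\nu}(\rho)$ and $K_\nu(\rho)$, which are independent. By compactness, Lemma 1(a) applies uniformly for small $\varepsilon$. A Neumann series based on (15) includes a small $A=iS$. The resulting $\psi$ is bounded and decays exponentially.

In the other classes $|m|\ge1$. Put $\psi=\rho^{-1/2}e^{-\rho}y$ on the whole line. Solutions of $y_{\xi\xi}-(2\rho+1)y_\xi-m^2y=f$ satisfy
$$\partial_\xi\big[e^{-\xi}(|y_\xi|^2-m^2|y|^2)\big]\ge e^{-\xi}(m^2|y|^2-|f|^2).$$
The finite-interval argument gives a right inverse of norm at most $1$ on $L^2(e^{-\xi}d\xi\,d\theta)$. The omitted coefficient obeys $|v+\frac14|\le\frac12$, so a Neumann series gives a solution with $e^{kr}\psi/r\in L^2(\mathbb R^2)$. In every class the singularity at the origin is removable, and $\psi\in H^2$. This proves (ii) for all $S$ that are small in $\mathcal A$ and vanish for $t\le0$.

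Next we turn to solitons, beginning with the limit problem.

**Lemma 2.** *For $0\le\nu\le\frac35$ there are continuous positive $\gamma_\nu,B_\nu$ for which the left and right solutions of the limit problem coincide and are positive for $\rho>0$. The solution $y=h+2\gamma\partial_\gamma h$ of the linearized equation is unbounded.*

Scaling gives $\psi_R+2\gamma\partial_\gamma\psi_R=B\partial_B\psi_R$. So the last assertion says exactly that the two matching conditions have a nonzero Jacobian in $(\gamma,B)$. We also carry along the property that $y$ has at most one zero.

For $\nu\ge\frac12$ we have $h=h_1-\gamma h_2$, where $h_1$ and $h_2$ are positive multiples of $\rho^\nu I_{-\nu}$ and $\rho^\nu I_\nu$. The ratio $h_2/h_1$ increases from $0$ to a finite limit, which defines $1/\gamma_\nu$. Then $h\propto\rho^\nu K_\nu$ and $y=h_1-3\gamma_\nu h_2$, so all the properties hold. They persist for nearby $\nu$ by the implicit function theorem. No zero of $y$ enters from infinity, because $yy'>0$ at one large $\rho$ implies the same beyond it.

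We must show that the branch extends to any limiting value $\nu_0\in[0,\frac12)$. The function $g=\sqrt{\gamma(2-4\nu)}\,h$ satisfies
$$g''+\frac{1-2\nu}{\rho}g'-g+\rho^{-2\nu}g^3=0.$$
The energy $g'^2-g^2+\frac12\rho^{-2\nu}g^4$ decreases to zero and is therefore nonnegative. Hence every critical point of $g$ in $\rho>0$ is a strict maximum. Also $g'<0$ near $0$, where for $\nu=0$ we use $g(0)^2\ge2$. So $g$ is strictly decreasing.

If $g(0)\to0$ along the branch, then $g/g(0)$ tends to the increasing function $h_1$, which is impossible. If $g(0)\to\infty$, rescaling gives a nonnegative solution of $(s^{1-2\nu}G')'=-s^{1-4\nu}G^3$ with $G(0)=1$. This is also impossible, since $G'\le-cs^{2\nu-1}$ for $s\ge1$ with some $c>0$.

A subsequence therefore converges to a positive nonincreasing solution with nonnegative energy. Its limit at infinity is zero: the only other candidate allowed by the equation is $1$ when $\nu=0$, and that has negative energy. Monotonicity makes the tails uniformly small, hence uniformly exponentially decaying, so $B$ converges too.

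The limiting $y$ has at most one zero. The linearized operator maps $g$ to $2\rho^{-2\nu}g^3$ and maps $(1-\nu)g+\rho g'$ to $2g$. If $y$ decayed, we would thus have
$$\int_0^\infty y\,g\,(\rho^{-2\nu}g^2-c)\,\rho^{1-2\nu}d\rho=0\quad\text{for every }c.$$
Since $\rho^{-2\nu}g^2$ is strictly decreasing, some $c$ gives the integrand one sign, a contradiction. Hence $y$ is unbounded, and the implicit function theorem continues the branch. ∎

Call a chart *admissible* if it is bent, or if it is straight and $\nu_k\ge\frac12$. In a bent chart, $\rho$ is positive up to the matching point $\xi_1$. In an admissible straight chart the limit equation is linear for $\rho\ne0$, and its Bessel solutions continue to the ray $\arg\rho=\arg k$.

Lemma 2 and compactness therefore give, for small $\varepsilon$, a locally unique solution $\psi_0=Eu_0$ of (8) in every admissible chart. It has $(\gamma,B)$ near $(\gamma_{\nu_k},B_{\nu_k})$, with $u_0$ bounded and $|u_{0,\xi}|\lesssim\min(1,e^\xi)$. For real $k$ it is real, with $\gamma>0$. The integral $I=\int q\rho^2\psi_0^4\,d\tau$ tends to $I_\nu=\int h^4dM>0$. To see this in a bent chart, deform the tail of the contour to positive $\rho$. In a straight chart the tail is $O(q)\to0$.

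Thus Lemma 1(a) applies to $\mathcal L_3=\mathcal P_0+3\gamma Qu_0^2$, and Lemma 1(b) applies to $\mathcal L_1=\mathcal P_0+\gamma Qu_0^2$ with $X=u_0$. We fix $\xi_1$ and then $N$ so that these applications, and the one in (ii), are valid.

Now take two independent perturbations $\Theta_\pm=\Theta_0+A_\pm$, with potentials $v_\pm$. Consider
$$(\Delta+v_\pm-\rho^2)\psi_\pm+\gamma e^{\pm iF}q\rho^2\psi_+\psi_-\psi_\pm=0,\tag{16}$$
where $\psi_\pm=Ee^{\chi_0A_\pm}u_\pm$, $u_+(-\infty)=u_-(-\infty)$, and $F\in\mathbb C$ is unknown. At $A=(A_+,A_-)=0$ a solution is $u_\pm=u_0$, $F=0$. The linearization there is $\mathcal L_3$ on the half-sum, and $\mathcal L_1y+iF\gamma Qu_0^3$ on the half-difference $y$.

By Lemma 1, (15) and the contraction principle, (16) has a unique solution in a fixed small ball about this one in $\mathcal H^2\times\mathbb C$. The solution is holomorphic in $A$ on a fixed ball of $\mathcal A^2$, and it moves by $O(\|A\|_{\mathcal A})$. Interchanging $A_+$ and $A_-$ changes the sign of $F$.

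To differentiate $F$ we need a solution $\phi_\pm=Ee^{\chi_0A_\pm}p_\pm$ of the transposed linearization. Lemma 1 and a Neumann series solve
$$(\Delta+v_\pm-\rho^2)\phi_\pm+\gamma q\rho^2\big(2e^{\pm iF}\psi_+\psi_-\phi_\pm+e^{\mp iF}\psi_\mp^2\phi_\mp\big)=\mp\beta q\rho^2\psi_+\psi_-\psi_\pm\tag{17}$$
with $p_\pm=\pm u_0+O(\|A\|_{\mathcal A})$ in $\mathcal H$. Integration against $E^2Q\,d\tau$ is bounded on the products that occur here, by (6) on the left and by integrating $e^{-4\rho}$ by parts on the right. Pairing (17) with the null vector $(\psi_+,-\psi_-)$ of the linearization thus gives $\beta(2I+O(\|A\|_{\mathcal A}))=0$. Hence $\beta=0$. Pairing the variation of (16) with $\phi_\pm$ yields
$$dF=\frac i\Lambda\sum_\pm\int\langle dv_\pm\,\psi_\pm\phi_\pm\rangle\,d\tau,\tag{18}$$
where
$$\Lambda=\gamma\sum_\pm\pm e^{\pm iF}\int q\rho^2\langle\psi_+\psi_-\psi_\pm\phi_\pm\rangle\,d\tau=2\gamma I+O(\|A\|_{\mathcal A}).$$

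From now on, bent charts have $\ln\kappa\ge\xi_2+1$, so that $t\ge-1$ lies on the real part of the contour. Functions supported there are extended by zero. Let $Z(t)$ vanish for $t\le0$ and be bounded with all its derivatives. Write $\partial_ZF$ for the derivative of $F$ in the direction $(iZ,-iZ)$, and define
$$\mathcal TZ(k)=4k\int_1^\infty Z(\ln r)e^{-2kr}dr,\qquad[Z]=\sup_{\mathrm{Re}\,k>0}|\mathcal TZ(k)|.$$

**Lemma 3.** *Uniformly in admissible charts and in small $A$, we have $|\partial_ZF|\lesssim[Z]$.*

In this direction $dv_\pm=\mp i(Z_{\tau\tau}+2\Theta_{\pm,\tau}Z_\tau)$. So (18) becomes
$$\partial_ZF=\int ZK\,d\xi,\qquad K=\frac1\Lambda\sum_\pm\pm\,\partial_\tau\big\langle e^{2\Theta_\pm}\partial_\tau(e^{-2\Theta_\pm}\psi_\pm\phi_\pm)\big\rangle.$$
Let $\mathbf u=(u_\pm,p_\pm)$. For $\xi\le\xi_2$, the equations put $\mathbf u_{\tau\tau}$ in $L^2(w\,d\xi;H^3)$, so $\partial\mathbf u=O(e^{3\xi/4})$. Use (16) and (17) to eliminate second derivatives from $K$. By (6),
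$$|K|\lesssim|e^{2\ell}|\big(e^{3\xi/2}+|\rho|^2+|Q|\big)\lesssim e^{3\xi/10}+|M_\tau|,\qquad\xi\le\xi_2.\tag{19}$$

For $\xi\ge\xi_2$, the equations read
$$\mathbf u_{\xi\xi}-(2\rho+1)\mathbf u_\xi+\mathbf u_{\theta\theta}+(v+\tfrac14)\mathbf u+\rho e^{-2\rho}n(\mathbf u)=0,$$
where $v$ is diagonal and $n$ is a cubic polynomial with bounded constant coefficients. The function $z=\mathbf u_\xi-\frac14e^{-2\rho}n$ satisfies $z_\xi=(2\rho+1)z-f$, with
$$f=\Big[\mathbf u_{\theta\theta}+(v+\tfrac14)\mathbf u-\tfrac14e^{-2\rho}n+\tfrac1{16}e^{-4\rho}n'(\mathbf u)n\Big]+\tfrac14n'(\mathbf u)e^{-2\rho}z.$$
Hence $z=\rho e^{2\rho}\int_\xi^\infty\rho^{-1}e^{-2\rho}f\,d\xi$. The Cauchy–Schwarz inequality gives $z=O(e^{\xi/2})$ in $H^3(S^1)$, and the same bound follows for $\mathbf u_\xi$ and $f$.

The bracket in $f$ is bounded and contributes $O(1)$ to $z$. In the last term, integrate by parts using $(e^{-2\rho}z)_\xi=e^{-2\rho}(z-f)$. Its contribution is
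$$\lesssim e^{-\xi}|z|+e^\xi\int_\xi^\infty e^{-2s}\big(|z|(1+|\mathbf u_\xi|)+|f|\big)ds\lesssim1.$$
So $z$, $\mathbf u_\xi$ and $f$ are bounded, and the same expression is in fact $O(e^{-\xi})$. The coefficients of $1$, $e^{-2\rho}$ and $e^{-4\rho}$ in the bracket now have bounded $\xi$-derivatives in $H^1(S^1)$. Integrating these terms by parts as well gives $z=O(1/|\rho|)$ in $H^1(S^1)$.

It follows that $\mathbf u+e^{-2\rho}n/(8\rho)$ has derivative $O(1/|\rho|)$. Therefore
$$\begin{gathered}\mathbf u=\mathbf u_\infty(\theta)+\rho^{-1}\big(b_0-\tfrac18e^{-2\rho}n\big),\\ \mathbf u_\xi=\tfrac14e^{-2\rho}n+O(1/|\rho|),\qquad\mathbf u_{\xi\xi}=-\tfrac12\rho e^{-2\rho}n+O(1),\end{gathered}$$
where $b_0$ and $n$ are bounded with their $\xi$-derivatives. Inserting these in $\psi_\pm\phi_\pm=\rho^{-1}e^{-2\rho}u_\pm p_\pm$ gives
$$K=4c\rho e^{-2\rho}+a_1(\xi)e^{-2\rho}+a_2(\xi)e^{-4\rho}+O(1/|\rho|).\tag{20}$$
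Here $c$ is a bounded constant, equal to $B^2/(\gamma I)$ at $A=0$, and $a_1,a_2$ are bounded in $C^1$.

The kernel $4c\rho e^{-2\rho}$, taken over the whole line, contributes $c\,\mathcal TZ$. For the rest, note that the Laplace transform of $Z$ in $r$ obeys $|\hat Z(p)|\le[Z]/(2|p|)$. Plancherel's theorem on $\mathrm{Re}\,p=1/r_0$ shows that
$$\int_{r_0}^{er_0}|Z|^2\frac{dr}r\lesssim[Z]^2\quad\text{for every }r_0>0.\tag{21}$$
For $l=1,2$, apply Parseval's identity to $Ze^{-(2lk+1/r_0)r}$ and the restriction of $a_le^{r/r_0}/r$ to $[r_0,er_0]$. This gives
$$\Big|\int_{r_0}^{er_0}Za_le^{-2lkr}\frac{dr}r\Big|\lesssim\int_{\mathbb R}\frac{[Z]\,ds}{|2lkr_0+1+is|\,(1+|s|)}\lesssim\frac{[Z]}{|kr_0|^{1/2}}.\tag{22}$$
We sum (19)–(22) over unit intervals in $\xi$, noting that $|M_\tau|$ changes by a bounded factor on each. This proves the lemma. ∎

We now fix the remaining constants. Let $c_-$ and $c_+$ be the minimum and maximum of the positive continuous function $c_\nu=B_\nu^2/(\gamma_\nu I_\nu)$ on $[0,\frac35]$. Use bent charts for $\kappa\ge e^L$ and straight charts for $\kappa\le2e^L$. At $A=0$ and $|\omega|=1$,
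$$\partial_ZF-c\,\mathcal TZ=\int Z\,(K-4c\rho e^{-2\rho})\,d\xi.$$
By (19)–(22), the part $\xi\ge L$ is $O(e^{-L/2}[Z])$. In a bent chart this is the whole integral. In a straight chart, the part $\xi\le-L$ is
$$\lesssim\Big(e^{-3L/10}+\int_{-1}^\infty P\Big/\int_{-\infty}^{-1}P\Big)[Z].$$

First take $L$ large. At $\nu=\frac12$ the limit problem has $h=e^{-\rho}$ and $\gamma=B=I=1$, so $K=4\rho e^{-2\rho}$ exactly. The part $|\xi|\le L$ is therefore small in all admissible straight charts once $\nu_\infty-\frac12$ and $\varepsilon$ are small. We fix these two numbers next. Finally take $T$ large. This makes the straight charts in use admissible. It also makes the ratio of integrals small, because $P$ is integrable for $\nu_\infty>\frac12$ and increasing $T$ translates it to the left.

With these choices, $|\partial_ZF-c_{\nu_k}\mathcal TZ|\le\frac14c_-[Z]$ at $A=0$. Lemma 3 and Cauchy's estimate give the same bound with $\frac12c_-$ for small $A$. Thus
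$$|\mathcal TZ-c_+^{-1}\partial_ZF|\le\alpha[Z],\qquad\alpha=1-\frac{c_-}{2c_+}<1.\tag{23}$$

Next we show that the charts define a single function $F(k;S)$ when $A_\pm=\pm iS$, with $S$ real, small, and zero for $t\le0$. For fixed $\kappa$, all coefficients and $u_0$ are holomorphic in $\omega$. The inverses in Lemma 1 preserve holomorphy, since they are built from Volterra equations, quadratures and bounded limits of finite-interval problems. Hence $F$ is holomorphic on each half-annulus $\kappa/2<|k|<2\kappa$, $\mathrm{Re}\,k>0$.

For real $k$ the contour is real, and a small change of $\kappa$ only reparametrizes it and moves the cutoffs. The transformed solution stays in the uniqueness ball, so $F$ is unchanged. At $\omega=1$ the bent and straight charts coincide. By the identity theorem, the local functions join into one holomorphic function on $\mathrm{Re}\,k>0$. For real $k$, uniqueness also gives $\psi_-=\psi_+^*$ and $F\in\mathbb R$. Integrating (18) from $0$ to $S$ gives
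$$|F(k;S)|\lesssim e^{-2\,\mathrm{Re}\,k}\quad\text{for }\mathrm{Re}\,k\ge1.\tag{24}$$

The charts $(\kappa,\omega)$ and $(\kappa e^\lambda,\omega)$ have the same $\rho(\xi)$. Their backgrounds $u_0$ are close in $\mathcal H$ for small real $\lambda$, by dominated convergence. Rescale $\psi_\pm$ by a constant to absorb the change in $\gamma q$. Uniqueness then shows that $F(ke^\lambda;S)$ is the value of $F$ in the chart of $k$ at
$$A_\pm^\lambda=\Theta_0(\tau-\lambda)-\Theta_0(\tau)\pm iS(\tau-\lambda,\theta).\tag{25}$$

Lastly, we choose $Z$ so that $F(k;\delta S_0+Z)$ vanishes identically. Constants may now depend on $S_0$. Put $D=k\partial_k$ and $Z_j=(-\partial_t)^jZ$, so that $D^j\mathcal TZ=\mathcal TZ_j$. By (21) and the Sobolev inequality, $\|Z_i\|_{\mathcal A}\lesssim[Z_i]+\dots+[Z_{i+4}]$. Define
$$G=\mathcal TZ-c_+^{-1}F(\,\cdot\,;\delta S_0+Z).$$
We claim that, if $|\delta|+[Z_0]+\dots+[Z_8]$ is small, then for every $j\ge0$
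$$\sup_{\mathrm{Re}\,k>0}|D^jG|\le\alpha[Z_j]+C_j\Big(|\delta|^3+\sum_{i<j}[Z_i]\Big).\tag{26}$$
For $j\le8$ the constant $C_j$ is fixed. For $j>8$ it depends only on bounds for $[Z_0],\dots,[Z_{j-1}]$.

Take $Z=0$ first. For each $\lambda$, the value of $F$ at (25) is holomorphic and odd in $\delta$. Its linear term vanishes, because a rotation-invariant functional annihilates $S_0$. Cauchy's estimates give $D^jF(k;\delta S_0)=O(\delta^3)$. Integrating (23) along the segment from $0$ to $Z$ then proves (26) for $j=0$.

For $j\ge1$, differentiate $F$ at (25) $j$ times in $\lambda$. The chain rule produces three kinds of term.

- The term $\partial_{Z_j}F$ is the only one containing $Z_j$. It is handled by (23).
- Terms with no direction $Z_i$ differ from their values at $Z=0$ by $O([Z_0])$, by Lemma 3 and Cauchy's estimates.
- In any other term, apply Lemma 3 to the direction $Z_i$ of highest order, where $i<j$, and Cauchy's estimates to the other directions. Any other $Z_{i'}$ has $i'\le j/2$, so its $\mathcal A$-norm involves only orders up to $\max(8,j-1)$.

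This proves (26).

The function $G$ is bounded, holomorphic and real on the real axis. It obeys the bound in (24), since $\mathcal TZ$ does after one integration by parts. The Paley–Wiener theorem, applied to $G/k$, gives $G=\mathcal T\tilde Z$ for a unique real $\tilde Z$ vanishing for $t\le0$. The same theorem applied to $D^jG/k$, together with (21), shows that $\tilde Z$ is smooth and bounded with all its derivatives.

Iterate the map $Z\mapsto\tilde Z$ from $Z=0$, and define recursively
$$m_j=\frac{C_j}{1-\alpha}\Big(|\delta|^3+\sum_{i<j}m_i\Big)=O(\delta^3).$$
For small $\delta$, (26) shows that all iterates satisfy $[Z_j]\le m_j$ for every $j$. By (23), the map contracts the norm $[\,\cdot\,]$ by the factor $\alpha$ on this convex set. The iterates converge to a smooth real $Z$ with the same bounds, and
$$F(k;\delta S_0+Z)=0\qquad\text{for all }\mathrm{Re}\,k>0.$$

For $k>0$, system (16) now says that $\psi_\mu=k\sqrt{\gamma q}\,\psi_+$ solves (2) with $\mu=k^2$. This solution is bounded at the origin, hence smooth there, and it decays exponentially. It is continuous in $\mu$ by (25). By (6) its power is $O(q)$, and $q=(P/P_1)(-\ln k)\to0$ as $k\to0$. For small $kr$,
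$$\psi_\mu/\psi_\mu(0)=e^\Theta\big[1+O((kr)^{3/4})\big].$$
As $k\to\infty$ we have $q\to2$ and $\Theta_0(-\ln k)\to0$, so $|\psi_\mu(0)|$ is of order $k$. This completes the proof of the theorem. ∎

In summary, a smooth localized complex potential in two dimensions can have an all-real spectrum and an exact soliton family without full or partial $\mathcal{PT}$ symmetry, and without separable Wadati structure. The family covers all $\mu>0$, and the potentials contain a free function of two variables. The examples have weak gain and loss and keep an ordinary $N$-fold rotation symmetry, with $N$ not computed. They have no isolated eigenvalue, so the family emerges from the decaying mode $e^\Theta$ at the edge of the continuous spectrum. We have not addressed the stability of the solitons, or whether such a family can also bifurcate from an isolated eigenvalue.

---

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

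[2] Z. H. Musslimani, K. G. Makris, R. El-Ganainy and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008).

[3] J. Yang, Opt. Lett. **39**, 1133 (2014); arXiv:1312.3660.

[4] T. Dohnal and P. Siegl, J. Math. Phys. **57**, 093502 (2016); arXiv:1504.00054.

[5] S. Nixon and J. Yang, Phys. Rev. A **93**, 031802 (2016).

[6] E. N. Tsoy, I. M. Allayarov and F. Kh. Abdullaev, Opt. Lett. **39**, 4215 (2014).

[7] V. V. Konotop and D. A. Zezyulin, Opt. Lett. **39**, 5535 (2014).

[8] S. Nixon and J. Yang, Stud. Appl. Math. **136**, 459 (2016); arXiv:1509.07057.

[9] V. V. Konotop, J. Yang and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[10] D. A. Zezyulin, A. O. Slobodyanyuk and G. L. Alfimov, arXiv:2104.11920 (2021).

[11] S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis and P. G. Kevrekidis, arXiv:2610.36706 (2026).

[12] J. Yang, Stud. Appl. Math. **147**, 4 (2021).

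[13] B. Simon, Phys. Lett. A **71**, 211 (1979).

[14] M. Dafermos and I. Rodnianski, arXiv:0910.4957 (2009).

[15] S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[16] R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).

[17] B. Simon, Ann. of Math. **150**, 1029 (1999).

[18] D. A. Zezyulin and V. V. Konotop, arXiv:1910.06915 (2019).
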